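\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pii}{2\pi\mathbf{i}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}

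\begin{document}
\title{\bf On Arnold's Theorem for Configuration Spaces\\ of Curves of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Arnold's description of the cohomology of configuration spaces by explicit differential forms to compact Riemann surfaces of any positive genus. The forms are the coefficients of the D'Hoker--Hidding--Schlotterer connection. We find a basis and all relations for the algebra they generate, and show that this algebra computes the cohomology together with its Deligne splitting. As an application, we prove that the higher genus Fay and interchange identities generate all relations among forest products of integration kernels, for any number of points.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theorem of Arnold \cite{Arnold} states that the forms $d\log(x_i-x_j)$ on the configuration space of $\C$ generate an algebra which is presented by three-term quadratic relations and maps isomorphically onto the cohomology. It underlies the theory of multiple polylogarithms. Brown and Levin \cite{BL} proved the counterpart in genus one. There the generators come from the Kronecker theta function, the relations from Fay's identity, and the resulting differential graded algebra is quasi-isomorphic to the de Rham complex.

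We now describe the situation in higher genus. Let $X$ be a compact Riemann surface of genus $g\geq 1$ and
\[
U_n=\{(x_1,\cdots,x_n)\in X^n~|~x_i\neq x_j~\text{for}~i\neq j\}\,.
\]
Abstract models for $U_n$ are given in \cite{Bez,Kriz,Totaro}, and are compared with the de Rham complex through graph complexes in \cite{CIW}. Explicit one-forms come from flat connections, namely the meromorphic connection of Enriquez \cite{Enriquez} and the single-valued connection of D'Hoker, Hidding and Schlotterer (DHS) \cite{DHS}, extended to $U_n$ in \cite{DSflat}. The DHS kernels obey two infinite families of quadratic relations, the \emph{interchange} and \emph{Fay identities} \cite{DSFay}. Together with their coincident limits, these are equivalent to the flatness of the connection \cite{DSequiv}. For Enriquez's kernels the corresponding identities are proved in \cite{BBILM}, where the family of quadratic identities obtained is shown to be exhaustive.

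These results on the kernels concern products of two of them. To our knowledge, both halves of Arnold's theorem have remained open for $g\geq2$: do longer products obey further relations, and does the algebra generated by the kernels compute the cohomology of $U_n$?\\

The present work answers both questions. Let $\cA_n$ be the algebra of forms on $U_n$ generated by the coefficients of the $(1,0)$-part $\cJ^{1,0}$ of the DHS connection. Let $\cM_n$ be obtained from it by adjoining the antiholomorphic one-forms of $X^n$.

\begin{thm}[Theorems \ref{thmmodel}, \ref{thmpresentation} and \ref{thmDeligne}]
For all $g\geq 1$ and $n\geq 1$, the following statements hold.
\begin{enumerate}[i).]
\item The inclusion of $\cM_n$ into the de Rham complex of $U_n$ is a quasi-isomorphism.
\item The algebra $\cA_n$ is Koszul, and its ideal of relations is generated by the coefficients of the equation $\cJ^{1,0}\wedge\cJ^{1,0}=0$.
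\item The differential graded algebra $\cM_n$ has an explicit bigrading, which induces the Deligne splitting $H^r(U_n,\C)=\bigoplus_{p,q}I^{p,q}$ in every degree $r$.
\end{enumerate}
\end{thm}

We also obtain the following results.
\begin{itemize}
\item We characterize $\cA_n$ as the space of all logarithmic forms with coefficients in a certain sheaf of functions, and give a basis indexed by decorated forests (Proposition \ref{propbasis}).
\item We show that every linear relation among forest products of DHS kernels, in any number of points, follows from the interchange and Fay identities (Theorem \ref{thmFay}).
\end{itemize}

The main tool is the sheaf $\cU$ on $X$ obtained by adjoining to $\cO_X$ all iterated integrals of antiholomorphic one-forms. It has the same cohomology as the structure sheaf of $\mathbb{P}^1$ (Lemma \ref{lemvanishing}). Hence residues can be prescribed freely, and an induction on the number of points goes through as in genus zero.

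This sheaf is a concrete form of the function algebra of Nori's universal unipotent torsor \cite{Nori}. For $g=1$ it corresponds to the universal vector extension, whose coherent cohomology is computed in \cite{Coleman,Laumon} and which is applied to elliptic iterated integrals in \cite{FM}. A genus one precedent for (iii) is due to Sheng and Zhou \cite{SZ}. For generically translated diagonals in a power of an elliptic curve, they express the logarithmic top forms through Eisenstein--Kronecker forms, and obtain Deligne splittings of such forms from a modular weight grading.

\subsection*{Structure of the paper}

Section \ref{secprelim} collects the known results that we use. Section \ref{secU} introduces the sheaf $\cU$. In Section \ref{secalgebra} we determine the basis, the cohomology and the relations of the algebra of forms. Section \ref{secDeligne} treats the Deligne splitting, and Section \ref{secFay} the completeness of the Fay identities. One analytic proof is postponed to Section \ref{secproof}, and two combinatorial ones to Appendix \ref{secappendix}.

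\subsection*{Notation and conventions}
\begin{itemize}
\item Capital indices $I,J,K,L,M$ run over $\{1,\cdots,g\}$, and $u,v,w$ are words in this alphabet, possibly empty. We write $|w|$ for the length, $\sh$ for the shuffle product, and $\theta(I_1\cdots I_r)=(-1)^rI_r\cdots I_1$. Symbols indexed by words are extended linearly. A sum over $w=w'w''$ runs over all deconcatenations.
\item We fix a basis $\omega_1,\cdots,\omega_g$ of holomorphic one-forms such that, with $\eta^I:=\overline{\omega}_I$,
\[
\frac{1}{\pii}\int_X\eta^I\wedge\omega_J=\delta^I_J\,.
\]
The formulas of \cite{DHS,DSFay,DSflat,DSequiv} are tensorial, and $\eta^I$ is the form written $\pi\bar\omega^I$ there.
\item We denote by $\Delta_{ij}\subseteq X^n$ the diagonal $x_i=x_j$. Near it, $x_i-x_j$ is computed in a common local coordinate. The complex of smooth complex-valued forms on $U_n$ is $A^\bullet(U_n)$.
\end{itemize}

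\section{Preliminaries}\label{secprelim}

\subsection{The DHS kernels}

Let $\cG(x,y)=-\log|x-y|^2+O(1)$ be the Arakelov Green function of $X$.

\begin{dfn}[\cite{DHS}]
Starting from $\varphi^{\varnothing}_J=\omega_J$ and $\cG^\varnothing=\cG$, define
\begin{align*}
\Phi^{Iw}_J(x)&=\frac1{\pii}\int_{z\in X}\cG(x,z)\,\eta^I(z)\wedge\varphi^w_J(z)\,,\qquad \varphi^{Iw}_J=\partial\Phi^{Iw}_J\,,\\
\cG^{Iw}(x,y)&=\frac1{\pii}\int_{z\in X}\cG(x,z)\,\eta^I(z)\wedge\partial_z\cG^w(z,y)\,.
\end{align*}
Set $k^w=-\partial_x\cG^w(x,y)$, which is a one-form in $x$, and $\gamma^w=-(\partial_x+\partial_y)\cG^w(x,y)$. The \emph{DHS kernels} are
\begin{equation}\label{eqnf}
f^\varnothing_J(x,y)=\omega_J(x)\,,\qquad f^{wI}_J(x,y)=\varphi^{wI}_J(x)+\delta^I_J\,k^w(x,y)\,.
\end{equation}
\end{dfn}

We recall the following properties from \cite{DHS}. The $\Phi^w_J$ are smooth, and the $\cG^w$ are smooth off the diagonal with at most logarithmic growth along it. One has $\sum_J\Phi^{wJ}_J=0$ and $\cG^w(x,y)=\cG^{\theta(w)}(y,x)$, so that
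\begin{equation}\label{eqnsymmetries}
\sum_J\varphi^{wJ}_J=0\,,\qquad \gamma^w(x,y)=k^w(x,y)+k^{\theta(w)}(y,x)=\gamma^{\theta(w)}(y,x)\,.
\end{equation}
For fixed $y$, the kernels are integrable in $x$ and satisfy, as currents,
\begin{equation}\label{eqncurrents}
\db f^{Iw}_J=-\eta^I\wedge f^w_J+\pii\,\delta_{w,\varnothing}\,\delta^I_J\,\delta_y\,,\qquad \int_X\eta^L\wedge f^{Iw}_J=0\,.
\end{equation}

\begin{dfn}\label{dfnalgebras}
Let $\cA_n\subseteq A^\bullet(U_n)$ be the $\C$-algebra generated by all $\varphi^w_J(x_i)$ and $\gamma^w(x_i,x_j)$, $i\neq j$. Let $\Lambda_n$ be the algebra generated by the $\eta^I(x_i)$, and $\cM_n$ the algebra generated by $\cA_n$ and $\Lambda_n$.

Call $\varphi^w_J$ \emph{basic} unless $J=g$ and the last letter of $w$ is $g$. Let $\cB_i$ be the family consisting of the basic $\varphi^w_J(x_i)$ and of all $\gamma^w(x_i,x_j)$ with $j<i$.
\end{dfn}

By \eqref{eqnsymmetries}, the family $\cB=\cB_1\sqcup\cdots\sqcup\cB_n$ generates $\cA_n$.

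\subsection{Functional relations}

In the next statement, differentials at different points commute, and $L$ is summed over.

\begin{thm}[\cite{DSFay}, in the form given in {\cite[Section 2]{DSequiv}}]
The following expressions vanish on triples of distinct points:
\begin{equation}\label{eqnP}
\mathfrak{P}^u_K(x,y)=\sum_{u=u'u''}\Big(f^{\theta(u'')L}_K(x,y)f^{u'}_L(y,x)+f^{\theta(u'')}_L(x,y)f^{u'L}_K(y,x)\Big)\,,
\end{equation}
\begin{align}
\mathfrak{F}^{u|v|M}_K(x,y;z)={}&\delta^M_K\big(k^u(x,z)-k^u(x,y)\big)\big(k^v(y,z)-k^v(y,x)\big)\nonumber\\
&-\sum_{u=u'u''}f^{u'}_L(x,y)f^{(v\sh Lu'')M}_K(y,z)-\sum_{v=v'v''}f^{v'}_L(y,x)f^{(u\sh Lv'')M}_K(x,z)\nonumber\\
&-\sum_{v=v'v''}\Big(f^{uM\theta(v'')L}_K(x,y)f^{v'}_L(y,x)+f^{uM\theta(v'')}_L(x,y)f^{v'L}_K(y,x)\Big)\,.\label{eqnF}
\end{align}
\end{thm}

These are the interchange and the Fay identities, respectively.

\subsection{The flat connection}

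Let $\ft_n$ be the Lie algebra generated by $a_i^I$, $b_{iI}$ and $t_{ij}=t_{ji}$ for $1\leq i\neq j\leq n$, subject to
\begin{gather*}
[a_i^I,a_j^J]=[b_{iI},b_{jJ}]=0\,,\qquad [b_{iI},a_j^J]=\delta^J_I\,t_{ij}\,,\qquad [a_i^I,t_{jl}]=[b_{iI},t_{jl}]=0
\end{gather*}
for distinct $i,j,l$, and
\begin{equation}\label{eqnsurface}
\sum_I[b_{iI},a_i^I]+\sum_{j\neq i}t_{ij}=0\,.
\end{equation}
It is bigraded, with $a,b,t$ in bidegrees $(1,0),(0,1),(1,1)$. Denote by $\widehat{\ft}_n$ its completion and by $\ft_n^\vee$ its graded dual. For $w=I_1\cdots I_r$ put $B_i^w=\mathrm{ad}(b_{iI_1})\cdots\mathrm{ad}(b_{iI_r})$. The DHS connection form is
\begin{equation}\label{eqnJ}
\begin{split}
\cJ&=\cJ^{1,0}-\sum_{i,I}\eta^I(x_i)\,b_{iI}\,,\\
\cJ^{1,0}&=\sum_{i,w,J}\varphi^w_J(x_i)\,B_i^wa_i^J-\sum_{i>j}\sum_w\gamma^w(x_i,x_j)\,B_i^wt_{ij}\,.
\end{split}
\end{equation}
This is the expression in \cite[Section 2.3]{DSequiv}, rewritten by means of \eqref{eqnf}, \eqref{eqnsurface} and the relation $B_i^wt_{ij}=B_j^{\theta(w)}t_{ij}$.

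\begin{thm}\label{thmknown}
Let the notation be as above, with $\ft_0=0$.
\begin{enumerate}[i).]
\item \textup{\cite{DSflat}} One has $d\cJ-\cJ\wedge\cJ=0$ on $U_n$.
\item \textup{\cite{NTU,Hain}} The kernel of the map $\ft_n\to\ft_{n-1}$ which kills the generators involving the index $n$ is generated by the $a_n^I$, $b_{nI}$, $t_{nj}$, with \eqref{eqnsurface} for $i=n$ as its only relation.
\item \textup{\cite{Bez}} The complex Malcev Lie algebra of $\pi_1(U_n)$ is isomorphic to $\widehat{\ft}_n$. The natural map from its continuous cohomology to $H^\bullet(U_n,\C)$ is an isomorphism.
\end{enumerate}
\end{thm}

\section{Unipotent functions}\label{secU}

In this section we enlarge $\cO_X$ so that its first cohomology disappears, and show that the DHS kernels are meromorphic with respect to the larger sheaf.

On a simply connected open subset of $X$, define antiholomorphic functions by
\[
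\ell^\varnothing=1\,,\qquad \ell^{Iw}(x,y)=-\int_y^x\eta^I(z)\,\ell^w(z,y)\,.
\]
They obey the usual rules for iterated integrals \cite{Chen}:
\begin{equation}\label{eqnChen}
\ell^u\ell^v=\ell^{u\sh v}\,,\quad \ell^w(x,o)=\sum_{w=w'w''}\ell^{w'}(x,y)\,\ell^{w''}(y,o)\,,\quad \ell^w(x,y)=\ell^{\theta(w)}(y,x)\,.
\end{equation}
For fixed $o$, the $\ell^w(\cdot,o)$ are linearly independent over $\C$. Indeed, a relation persists under analytic continuation. If its longest words have length $r$, evaluate it on products $(\lambda_1-1)\cdots(\lambda_r-1)$ of loops. This shows that its part of length $r$ vanishes, because the $\eta^I$ are independent in $H^1(X,\C)$.

We shall also use that antiholomorphic functions which are independent over $\C$ are independent over the holomorphic functions. This is seen by treating $x$ and $\bar x$ as separate variables.

\begin{dfn}
Let $\cU_n$ be the sheaf of smooth functions on $X^n$ which are locally finite linear combinations, with holomorphic coefficients, of the products
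\begin{equation}\label{eqnlocalbasis}
\ell^{w_1}(x_1,o_1)\cdots\ell^{w_n}(x_n,o_n)\,.
\end{equation}
We call its sections \emph{unipotent functions} and write $\cU=\cU_1$. Define $\cO_X$-linear operators $D_I$ on $\cU$ by $D_I1=0$ and $D_I\ell^{Jw}(x,o)=-\delta^J_I\,\ell^w(x,o)$.
\end{dfn}

By \eqref{eqnChen}, $\cU_n$ is a sheaf of rings, and neither it nor the $D_I$ depend on the base points. The products \eqref{eqnlocalbasis} form a local basis, so $\cU_n=\cU^{\boxtimes n}$ is locally free. On $\cU$ one has $\db=\sum_I\eta^ID_I$.

The words of length at most $r$ span a vector bundle $\cU^{\leq r}\subseteq\cU$, which is killed by every product of $r+1$ operators $D_I$. On a compact space, cohomology commutes with filtered direct limits. Hence the K\"unneth and projection formulas for coherent sheaves remain valid for the sheaves below.

\begin{lem}\label{lemresolution}
The sheaf $\cU_n\otimes_\C\Lambda_n$ embeds as a subcomplex of the Dolbeault complex of $X^n$. It is a locally split resolution of $\cO_{X^n}$.
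\end{lem}
\begin{proof}
For $n=1$, the operator $\db$ sends the basis elements $\ell^{Iw}$ bijectively to the forms $-\eta^I\ell^w$. These forms are linearly independent, since $1$ and the $\ell^{Iw}$ are. The general case is the external tensor product of $n$ copies of this one.
\end{proof}

\begin{lem}\label{lemvanishing}
One has $H^0(X,\cU)=\C$, and $H^q(X,\cU)=H^q(X,\Omega^1_X\otimes\cU)=0$ for $q\geq1$.
\end{lem}
\begin{proof}
Consider the exact sequence
\begin{equation}\label{eqnDsequence}
0\to\cO_X\to\cU\xrightarrow{(D_I)}\cU^{\oplus g}\to0\,.
\end{equation}
Up to sign, its connecting map sends a constant vector $(c_I)$ to the Dolbeault class of $\sum_Ic_I\eta^I$. This gives an isomorphism $\C^g\to H^1(X,\cO_X)$.

Let $h$ be a global section of $\cU^{\leq r}$. By induction on $r$, the $D_Ih$ are constants. They are killed by the connecting map, so they vanish. Thus $h$ is holomorphic, and therefore constant.

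Since the connecting map is onto, $(D_I)$ is injective on $H^1(X,\cU)$. But every class comes from some $\cU^{\leq r}$, and so is killed by all sufficiently long products of the $D_I$. Hence $H^1(X,\cU)=0$. The same argument applies after tensoring \eqref{eqnDsequence} with $\Omega^1_X$, because $H^1(X,\Omega_X^1)$ is spanned by the class of $\eta^1\wedge\omega_1$. The groups with $q\geq2$ vanish since $X$ is a curve.
\end{proof}

By the second formula in \eqref{eqnChen}, near $\Delta_{nj}$ one may replace $\ell^{w_n}(x_n,o_n)$ in the basis \eqref{eqnlocalbasis} by $\ell^{w_n}(x_n,x_j)$, computed along a short path. The latter functions are defined along the whole diagonal. Identifying $\Delta_{nj}$ with $X^{n-1}$, we obtain
\begin{equation}\label{eqnrestriction}
\cU_n\otimes\cO_{\Delta_{nj}}=\bigoplus_w\cU_{n-1}\cdot\ell^w(x_n,x_j)\,.
\end{equation}
This is a restriction of $\cO$-modules: the $\ell^w$ with $w\neq\varnothing$ survive in it, although they vanish on the diagonal as functions.

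\begin{prop}\label{propkernels}
Let $R=H^0(X,\Omega_X^1\otimes\cU)$.
\begin{enumerate}[i).]
\item The basic forms $\varphi^w_J$ are a basis of $R$.
\item Off the diagonal, $k^w(x,y)$ is a local section of $\cU_2\,dx$. Near the diagonal one has
\[
k^w(x,y)\in\ell^w(x,y)\,\frac{dx}{x-y}+\cU_2\,dx\,.
\]
\end{enumerate}
\end{prop}
\begin{proof}
See Section \ref{secproof}.
\end{proof}

Combining (ii) with \eqref{eqnsymmetries} and the last formula in \eqref{eqnChen} gives
\begin{equation}\label{eqngammapole}
\gamma^w(x,y)\in\ell^w(x,y)\,d\log(x-y)+\cU_2\,dx+\cU_2\,dy\,.
\end{equation}

\section{The algebra of DHS forms}\label{secalgebra}

\subsection{Logarithmic forms}

Let $\Omega_n$ be the sheaf of algebras of meromorphic forms on $X^n$ generated locally by the holomorphic forms and the forms $e_{ij}=d\log(x_i-x_j)$. It is a coherent sheaf, stable under $d$. It is the logarithmic complex of the arrangement of diagonals in the sense of Dupont \cite{Dupont}. By his comparison theorem, its inclusion into the direct image of the de Rham complex of $U_n$ is a quasi-isomorphism.

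\begin{lem}\label{lemresidue}
Let $\iota_j:X^{n-1}\cong\Delta_{nj}\hookrightarrow X^n$. The residues along the $\Delta_{nj}$ give an exact sequence
\[
0\to\Omega_{n-1}\boxtimes(\cO_X\oplus\Omega^1_X)\to\Omega_n\to\bigoplus_{j<n}\iota_{j*}\Omega_{n-1}\to0\,.
\]
\end{lem}
\begin{proof}
Write $\Omega'$ for the sheaf on the left. By Arnold's relation $e_{ni}\wedge e_{nj}=e_{ij}\wedge(e_{nj}-e_{ni})$, a germ of $\Omega_n$ has the form $\alpha_0+\sum_je_{nj}\wedge\alpha_j$ with $\alpha_0,\alpha_j\in\Omega'$. Here $j$ runs over the diagonals $\Delta_{nj}$ through the given point.

The form $(x_n-x_j)e_{nj}$ is holomorphic, and $e_{nj}\wedge d(x_n-x_j)=0$. After changing $\alpha_0$, we may therefore assume that each $\alpha_j$ with $j\neq0$ is pulled back from a germ of $\Omega_{n-1}$. This germ is then the residue along $\Delta_{nj}$, and it can be arbitrary. The claim follows.
\end{proof}

Set $\cL_n=\Omega_n\otimes_{\cO}\cU_n$. By the independence of the products \eqref{eqnlocalbasis} and Lemma \ref{lemresolution}, the sheaves $\cL_n$ and $\cL_n\otimes_\C\Lambda_n$ embed into the direct image of the smooth de Rham complex of $U_n$.

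\subsection{Basis and cohomology}

\begin{prop}\label{propbasis}
One has $H^0(X^n,\cL_n)=\cA_n$, and $H^q(X^n,\cL_n)=0$ for $q\geq1$. A basis of $\cA_n$ is given by the products
\begin{equation}\label{eqnbasis}
e_1\wedge\cdots\wedge e_n\,,\qquad e_i\in\{1\}\sqcup\cB_i\,.
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{propkernels} and \eqref{eqngammapole}, $\cA_n$ is contained in $H^0(X^n,\cL_n)$. We argue by induction on $n$, the case $n=0$ being trivial. Tensoring Lemma \ref{lemresidue} with $\cU_n$ and using \eqref{eqnrestriction} gives the exact sequence
\[
0\to\cL_{n-1}\boxtimes(\cU\oplus\Omega_X^1\otimes\cU)\to\cL_n\to\bigoplus_{j<n}\bigoplus_w\iota_{j*}\cL_{n-1}\cdot\ell^w(x_n,x_j)\to0\,.
\]
By the induction hypothesis, Lemma \ref{lemvanishing} and the K\"unneth formula, the outer terms have no higher cohomology. The same then holds for $\cL_n$, and we get an exact sequence
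\[
0\to\cA_{n-1}\otimes(\C\oplus R)\to H^0(X^n,\cL_n)\to\bigoplus_{j<n}\bigoplus_w\cA_{n-1}\to0\,.
\]
For $\alpha\in\cA_{n-1}$, formula \eqref{eqngammapole} shows that $\gamma^w(x_n,x_j)\wedge\alpha$ maps to $\alpha$ in the summand $(j,w)$ and to zero in the others. By Proposition \ref{propkernels} (i), the products \eqref{eqnbasis} are thus a basis of $H^0(X^n,\cL_n)$. They all lie in $\cA_n$.
\end{proof}

\begin{thm}\label{thmmodel}
Multiplication gives an isomorphism $\cA_n\otimes\Lambda_n\cong\cM_n$. The algebra $\cM_n$ is stable under $d$, and $\cM_n\hookrightarrow A^\bullet(U_n)$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
By Proposition \ref{propbasis}, the sheaf $\cL_n\otimes\Lambda_n$ is acyclic and its space of global sections is $\cA_n\otimes\Lambda_n$. This space embeds in $A^\bullet(U_n)$, with image $\cM_n$.

The functions \eqref{eqnlocalbasis} and the elements of $\Lambda_n$ are antiholomorphic. Hence $\cL_n\otimes\Lambda_n$ is a bounded double complex under $\partial$ and $\db$. By Lemma \ref{lemresolution}, its $\db$-cohomology is $\Omega_n$, so $\Omega_n\to\cL_n\otimes\Lambda_n$ is a quasi-isomorphism. By Dupont's theorem, so is the inclusion of $\cL_n\otimes\Lambda_n$ into the direct image of the smooth de Rham complex. Both complexes consist of acyclic sheaves, and we may pass to global sections.
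\end{proof}

\subsection{Relations and the weight grading}

Eliminating the non-basic $\varphi^w_J$ from \eqref{eqnJ} by \eqref{eqnsymmetries}, write
\[
\cJ^{1,0}=\sum_{e\in\cB}e\cdot c_e\,,\qquad c_e\in\ft_n\,.
\]
Fix a total order on $\cB$.

\begin{dfn}\label{dfnweight}
Assign to $\varphi^w_J$, $\gamma^w$, $\eta^I$ the bidegrees $(1,|w|)$, $(1,|w|+1)$, $(0,1)$, respectively. We call the second entry the \emph{weight}.
\end{dfn}

With this definition, $e$ and $c_e$ have the same bidegree.

\begin{lem}\label{lemLie}
The elements $c_e$, $e\in\cB$, are linearly independent in $\ft_n$. So are the brackets $[c_e,c_{e'}]$, where $1\leq i\leq n$ and $e<e'$ both lie in $\cB_i$.
\end{lem}
\begin{proof}
See Appendix \ref{secappendix}.
\end{proof}

Let $V_i$ be the vector space with basis $\cB_i$, and $V=\bigoplus_iV_i$.

\begin{thm}\label{thmpresentation}
The kernel of the surjection $\bigwedge V\to\cA_n$ is the ideal generated by
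\[
r_\lambda=\sum_{e<e'}\lambda\big([c_e,c_{e'}]\big)\,e\wedge e'\,,\qquad\lambda\in\ft_n^\vee\,,
\]
that is, by the coefficients of $\cJ^{1,0}\wedge\cJ^{1,0}$. The algebra $\cA_n$ is Koszul.
\end{thm}
\begin{proof}
Let $Q\subseteq\bigwedge^2V$ be the space of all quadratic relations. By Proposition \ref{propbasis}, $\bigoplus_{j<j'}V_j\wedge V_{j'}$ maps isomorphically onto the two-forms in $\cA_n$. Hence the projection
\begin{equation}\label{eqnprojection}
Q\to\bigoplus_i\textstyle\bigwedge^2V_i
\end{equation}
is an isomorphism.

The same proposition for $\cA_i$ shows that, modulo $Q$, a product of two elements of $V_i$ lies in $\bigoplus_{j<j'\leq i}V_j\wedge V_{j'}$. Give $V_i$ the index $i$. Such a substitution lowers the sum of the indices in a monomial. Therefore $\bigwedge V/(Q)$ is spanned by the products \eqref{eqnbasis}, and it equals $\cA_n$.

The graded algebra associated with the filtration by the sum of the indices is $\bigotimes_i(\C\oplus V_i)$, with $V_i^2=0$. It is Koszul, and hence so is $\cA_n$, see \cite[Chapter 4]{PP}.

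It remains to identify $Q$. The elements of $\cB$ are $\partial$-closed, so the $(2,0)$-part of Theorem \ref{thmknown} (i) reads $\cJ^{1,0}\wedge\cJ^{1,0}=0$. Thus $r_\lambda\in Q$. By Lemma \ref{lemLie}, a homogeneous $\lambda$ can be chosen to be $1$ on any one of the brackets listed there and $0$ on the others. The images of the $r_\lambda$ under \eqref{eqnprojection} therefore span the target, and the $r_\lambda$ span $Q$.
\end{proof}

Let $C^\bullet(\ft_n)=\bigwedge\ft_n^\vee$ be the Chevalley--Eilenberg complex. Since $\cJ$ is flat, $\lambda\mapsto\lambda(\cJ)$ extends to a morphism of differential graded algebras
\[
\kappa:C^\bullet(\ft_n)\to\cM_n\,.
\]

\begin{cor}\label{corgrading}
Definition \ref{dfnweight} gives an algebra bigrading $\cM_n=\bigoplus_{p,q}\cM_n^{p,q}$, which is preserved by $d$ and by $\kappa$. The Hilbert series of $\cA_n$ is
\[
\sum_{p,q}\dim\cA_n^{p,q}\,s^pt^q=\prod_{i=1}^n\left(1+s\,\frac{g+(i-2)t}{1-gt}\right)\,.
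\]
\end{cor}
\begin{proof}
The relation $r_\lambda$ is homogeneous when $\lambda$ is. So $\cA_n$ and $\cM_n=\cA_n\otimes\Lambda_n$ are bigraded, and $\kappa$ preserves bidegrees. By Lemma \ref{lemLie}, $\kappa$ is surjective. The differential of $C^\bullet(\ft_n)$ preserves bidegrees, and therefore so does $d$.

The basic $\varphi^w_J$ are counted by $(g-t)/(1-gt)$, and the $\gamma^w$ for a fixed pair of points by $t/(1-gt)$. The series now follows from Proposition \ref{propbasis}.
\end{proof}

\begin{ex}
For $n=2$ and $\gamma=\gamma^\varnothing(x,y)$, the identity $\mathfrak{P}^\varnothing_K=0$ gives the relations of weight one
\[
\big(\omega_K(x)-\omega_K(y)\big)\wedge\gamma+\sum_L\Big(\varphi^L_K(x)\wedge\omega_L(y)+\omega_L(x)\wedge\varphi^L_K(y)\Big)=0\,.
\]
In the model of \cite{Kriz,Totaro} the first term vanishes by itself. Among actual forms this happens only for $g=1$, where $\varphi^1_1=0$.
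\end{ex}

\section{The Deligne splitting}\label{secDeligne}

A real mixed Hodge structure $(H,W_\bullet,F^\bullet)$ has a unique bigrading $H_\C=\bigoplus I^{p,q}$ such that
\begin{equation}\label{eqnDeligne}
W_m=\bigoplus_{p+q\leq m}I^{p,q}\,,\qquad F^m=\bigoplus_{p\geq m}I^{p,q}\,,\qquad \overline{I^{q,p}}\subseteq I^{p,q}+\bigoplus_{p'<p,\,q'<q}I^{p',q'}\,,
\end{equation}
see \cite{Deligne} and \cite[Theorem 2.13]{CKS}. This is the Deligne splitting. Fix $r$ and let $H=H^r(U_n,\C)$. By Theorem \ref{thmmodel} and Corollary \ref{corgrading},
\[
H=\bigoplus_{p,q}H^{p,q}\,,\qquad H^{p,q}:=H^r(\cM_n^{p,q})\,.
\]

\begin{thm}\label{thmDeligne}
For all $p,q$, the space $H^{p,q}$ is the component $I^{p,q}$ of the Deligne splitting of $H^r(U_n,\C)$.
\end{thm}

We first compare the bigrading with the two filtrations, and then with complex conjugation.

\begin{lem}\label{lemfiltrations}
One has $H^{p,q}\subseteq F^pH\cap W_{p+q}H$.
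\end{lem}
\begin{proof}
A monomial of degree $r$ in $\cM_n^{p,q}$ has $p$ factors of type $(1,0)$ and $r-p$ factors $\eta$. It therefore has at most $q-(r-p)$ factors $\gamma$.

Pull it back to a normal crossing compactification of $U_n$ dominating $X^n$. The forms $\varphi$ and $\eta$ remain smooth. By \eqref{eqngammapole}, each $\gamma$ becomes a logarithmic one-form with smooth coefficients. So the monomial lies in the smooth logarithmic complex, has holomorphic degree $p$, and has at most $p+q-r$ logarithmic factors. The claim follows from the description of $F^\bullet$ and $W_\bullet$ by this complex \cite{GS}.
\end{proof}

\begin{lem}\label{lemconjugation}
One has $\overline{H^{q,p}}\subseteq H^{p,q}+\bigoplus_{p'<p,\,q'<q}H^{p',q'}$.
\end{lem}
\begin{proof}
The defining relations of $\ft_n$ are preserved by the antilinear involution
\[
\sigma:\quad a_i^I\mapsto-b_{iI}\,,\quad b_{iI}\mapsto-a_i^I\,,\quad t_{ij}\mapsto-t_{ij}\,,
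\]
which exchanges the two degrees. Let $\cJ'$ be obtained from $\cJ$ by conjugating the forms and applying $\sigma$ to the coefficients. It is flat. Put $\alpha=\sum_{i,I}\omega_I(x_i)a_i^I$. Since $\cJ^{1,0}-\alpha$ is $\partial$-exact, one has
\begin{equation}\label{eqnJprime}
\cJ'=\alpha-\sum_{i,I}\eta^I(x_i)\,b_{iI}+\db\,\Xi\,,
\end{equation}
where the components of $\Xi$ are linear combinations of the conjugates of the $\Phi^w_J$ and $\cG^w$.

\emph{Step 1: comparison of the two connections.}
On the universal cover of $U_n$, let $P,P'$ be the solutions of $dP=\cJ P$ and $dP'=\cJ'P'$ which equal $1$ at a base point. Their monodromies define two maps from the Malcev Lie algebra of $\pi_1(U_n)$ to $\widehat\ft_n$.

The $\omega_I(x_i)$ and $\eta^I(x_i)$ are independent in $H^1(U_n,\C)$. So both maps are surjective on abelianizations, and hence surjective. By Theorem \ref{thmknown} (iii), the lower central series quotients of source and target have the same finite dimensions. Both maps are thus isomorphisms, and they differ by an automorphism $\psi$ of $\widehat\ft_n$. The function $h=P'\psi(P)^{-1}$ is then single-valued, and
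\begin{equation}\label{eqngauge}
\cJ'=dh\,h^{-1}+h\,\psi(\cJ)\,h^{-1}\,.
\end{equation}

\emph{Step 2: $\psi-1$ raises the second degree.}
Let $\fb_m\subseteq\widehat\ft_n$ be the ideal of elements of second degree at least $m$. Modulo $\fb_1$, both $\cJ$ and $\cJ'$ equal $\alpha$, so $P$ and $P'$ agree. It follows that $\psi(c)\equiv c$ modulo $\fb_1$ for every $c$, and that $h=\exp\xi$ with $\xi$ taking values in $\fb_1$. Since $[\fb_1,\fb_1]\subseteq\fb_2$, equation \eqref{eqngauge} gives
\begin{equation}\label{eqnxi}
d\xi\equiv\cJ'-\psi(\cJ)-[\xi,\alpha]\mod\fb_2\,.
\end{equation}
By \eqref{eqnJ} and \eqref{eqnJprime}, its $(0,1)$-part is
\begin{equation}\label{eqnxi01}
\db(\xi-\Xi)\equiv\sum_{i,I}\eta^I(x_i)\big(\psi(b_{iI})-b_{iI}\big)\mod\fb_2\,.
\end{equation}

Restrict to the punctured curve on which only $x_i$ varies, and let $z$ be a coordinate centered at a puncture. Each homogeneous component of $\cJ'$ and of $\psi(\cJ)$ is $O(1/|z|)$. By \eqref{eqnxi} and induction on the total degree, each component of $\xi$ modulo $\fb_2$ grows at most logarithmically. The same holds for $\Xi$.

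Now wedge \eqref{eqnxi01} with $\omega_J(x_i)$ and integrate over the curve. The left side gives zero by Stokes' theorem, since the boundary terms are $O(\epsilon\log\epsilon)$. Hence $\psi(b_{iJ})\equiv b_{iJ}$ modulo $\fb_2$. As the $a_i^I$ and $b_{iI}$ generate $\ft_n$, we obtain
\begin{equation}\label{eqnraises}
(\psi-1)\,\fb_m\subseteq\fb_{m+1}\quad\text{for all}~m\geq0\,.
\end{equation}

\emph{Step 3: passage to cohomology.}
The map induced by $\kappa$ on cohomology is the natural map of Theorem \ref{thmknown} (iii), transported by the monodromy of $\cJ$. It therefore identifies the bigraded spaces $H^r(\ft_n)$ and $H$. Thus $\psi$ induces a linear automorphism $T$ of $H$, and $\sigma$ induces an antilinear involution $S$ with $S(H^{q,p})=H^{p,q}$.

The map on cohomology defined by $\cJ'$ is $c\mapsto\overline{Sc}$ by construction. It is also equal to $T$ by \eqref{eqngauge}, because gauge equivalent flat connections induce the same map. So complex conjugation on $H$ is $TS$. Its square is the identity, which gives
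\[
T-1=S\,(T^{-1}-1)\,S\,.
\]
By \eqref{eqnraises}, $T-1$ strictly lowers the second degree, and hence so does $T^{-1}-1$. The last formula shows that $T-1$ strictly lowers the first degree as well. Since $\overline{H^{q,p}}=T(H^{p,q})$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDeligne}]
Set $W'_m=\bigoplus_{p+q\leq m}H^{p,q}$ and $F'^m=\bigoplus_{p\geq m}H^{p,q}$. By Lemma \ref{lemconjugation}, $W'$ is real and $(H,W',F')$ is a real mixed Hodge structure. By Lemma \ref{lemfiltrations}, the identity is a morphism $(H,W',F')\to(H,W,F)$. Morphisms of mixed Hodge structures are strict, so $W'=W$ and $F'=F$. The $H^{p,q}$ now satisfy all three conditions in \eqref{eqnDeligne}.
\end{proof}

\begin{cor}
The space $F^rH^r(U_n,\C)$ is the space of closed $r$-forms in $\cA_n$. The Deligne components of such a form are its homogeneous components for the weight.
\end{cor}
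\begin{proof}
The complex $\bigoplus_q\cM_n^{r,q}$ starts in degree $r$, where it consists of the $r$-forms in $\cA_n$.
\end{proof}

\section{Application: completeness of the Fay identities}\label{secFay}

In this section we consider ordinary products of kernels, as in \eqref{eqnP} and \eqref{eqnF}. Fix $0\leq m<n$. The products will be functions of $x_1,\cdots,x_m$ and one-forms in each of $x_{m+1},\cdots,x_n$.

\begin{dfn}
A \emph{monomial} is a formal product with one factor for each $i>m$. This factor is either a basic $\varphi^w_J(x_i)$, or a kernel $k^w(x_i,x_j)$ with $j\neq i$. In the second case we draw an arrow $i\to j$. The monomial is a \emph{forest} if the arrows form no directed cycle. It is \emph{decreasing} if $j<i$ for each arrow $i\to j$.

Take a linear combination of the expressions $\mathfrak{P}(x_i,x_j)$ and $\mathfrak{F}(x_i,x_j;z)$ with $i,j>m$, where either $z$ is a third point $x_l$ or the combination does not involve $z$. Expand it using \eqref{eqnf} and the trace relation in \eqref{eqnsymmetries}, and multiply by one factor for each remaining index greater than $m$. If all resulting monomials are forests, we call the outcome an \emph{elementary relation}.
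\end{dfn}

\begin{lem}\label{lemarrow}
In the formal expansions of \eqref{eqnP} and \eqref{eqnF}, the terms that contain a factor $k^w(x,y)$ add up to
\begin{align}
\mathfrak{P}^u_K:&\qquad k^{\theta(u)}(x,y)\,\omega_K(y)\,,\label{eqnarrowP}\\
\mathfrak{F}^{u|v|M}_K:&\qquad-\sum_{u=u'u''}k^{u'}(x,y)\,f^{(v\sh u'')M}_K(y,z)-k^{uM\theta(v)}(x,y)\,\omega_K(y)\,.\label{eqnarrowF}
\end{align}
In particular, no term contains both arrows $x\to y$ and $y\to x$.
\end{lem}
\begin{proof}
See Appendix \ref{secappendix}.
\end{proof}

\begin{thm}\label{thmFay}
A linear combination of forests vanishes on $U_n$ if and only if it is a linear combination of elementary relations. The decreasing monomials are a basis for the space of forest products.
\end{thm}
\begin{proof}
\emph{Removing an arrow.} Let $e(y)$ be a basic $\varphi^w_K(y)$ or a kernel $k^v(y,z)$. We claim that for every $u$ there is a linear combination of the $\mathfrak{P}(x,y)$ and $\mathfrak{F}(x,y;z)$ whose only term with an arrow $x\to y$ is $k^u(x,y)e(y)$. When $e$ is one of the $\varphi$, it can be chosen not to involve $z$.

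For $e=\omega_K$ this is \eqref{eqnarrowP}. Otherwise $e=\sum_{M,K}c^K_Mf^{vM}_K(y,z)$ for some word $v$, where the matrix $c$ is traceless if $e$ is one of the $\varphi$, and scalar if $e=k^v$. Contract $\mathfrak{F}^{u|v|M}_K$ with $c$. For traceless $c$ the result does not involve $z$, since all terms of \eqref{eqnF} with $z$ are proportional to $\delta^M_K$. In \eqref{eqnarrowF}, the term with $u''=\varnothing$ gives $-k^u(x,y)e(y)$. The other terms of the sum are removed by induction on $|u|$, and the last term by \eqref{eqnarrowP}. This proves the claim.

\emph{Reduction.} Take a forest which is not decreasing. Let $j$ be the largest vertex that receives an arrow $i\to j$ with $i<j$. If $j$ has an outgoing arrow $j\to l$, then $l<j$ by maximality. Apply the claim with $(x,y,z)=(x_i,x_j,x_l)$, omitting $z$ if there is no such $l$, and multiply by the remaining factors.

In the new monomials, the arrow from $i$, if present, ends at $l$. The arrow from $j$, if present, ends at $i$ or $l$. A directed cycle would require a path of unchanged arrows from $l$ to $i$ or $j$, and the original forest has no such path. So we have used an elementary relation. Each new monomial has fewer increasing arrows into $j$, and none into larger vertices. By induction, every forest is a linear combination of decreasing monomials modulo elementary relations.

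\emph{Independence.} We compare polar parts, as is done for forests in genus one in \cite[Section 3]{SZ}. Fix distinct points $x_1,\cdots,x_{n-1}$. Suppose that a combination of the basic $\varphi^w_J(x_n)$ and the $k^w(x_n,x_j)$, $j<n$, vanishes, and let $c_{j,w}$ be the coefficients of the latter. By Proposition \ref{propkernels} (ii), near $x_j$ one has
\[
\sum_wc_{j,w}\,\ell^w(x_n,x_j)\in(x_n-x_j)\,\cU\,.
\]
The $\ell^w(\cdot,x_j)$ are a local basis of $\cU$, so $c_{j,w}=0$. The other coefficients vanish by Proposition \ref{propkernels} (i).

In a decreasing monomial, only the factor indexed by $n$ depends on $x_n$. Induction on $n$ now shows that the decreasing monomials are linearly independent on $U_n$. Together with the reduction, this proves both statements.
\end{proof}

\begin{rem}
We add two comments on Theorem \ref{thmFay}.
\begin{enumerate}[i).]
\item The number of independent forest products of weight $q$ is the coefficient of $t^q$ in
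\[
\prod_{i=m+1}^n\frac{g+(i-2)t}{1-gt}\,.
\]
It depends only on the genus. In particular, forest products satisfy no extra relations on special curves, such as hyperelliptic ones.
\item A wedge product such as $\gamma^u(x,y)\wedge\gamma^v(x,y)$ contains cycles, and its reduction is given by Theorem \ref{thmpresentation}. We make no statement about products with several holomorphic differentials at the same point. Their relations include the equations of the canonical curve.
\end{enumerate}
\end{rem}

\section{Proof of Proposition \ref{propkernels}}\label{secproof}

Let $\mathcal{K}$ be the line bundle on $X^2$ of one-forms in $x$ with at most a simple pole along the diagonal. Set
\[
E=H^0(X^2,\mathcal{K}\otimes\cU_2)\,.
\]
The operators $D_I$ act on $E$ through the variable $x$. We shall show that the DHS kernels are a basis of $E$.

By \eqref{eqnrestriction}, Lemma \ref{lemvanishing} and the K\"unneth formula, the residue along the diagonal gives an exact sequence
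\begin{equation}\label{eqnresE}
0\to R\to E\xrightarrow{\res}\bigoplus_w\C\,\ell^w(x,y)\,,
\end{equation}
which commutes with the $D_I$. Let $\varepsilon(\beta)$ be the coefficient of $\ell^\varnothing$ in $\res\beta$. The other $\ell^w$ are smooth and vanish at $x=y$. For each fixed $y$ we therefore have, as currents in $x$,
\begin{equation}\label{eqncurrentbeta}
\db\beta=\sum_I\eta^I\wedge D_I\beta+\pii\,\varepsilon(\beta)\,\delta_y\,,\qquad\beta\in E\,.
\end{equation}

\begin{lem}\label{lemsolve}
The map $(D_I):E\to E^{\oplus g}$ is surjective, with kernel $H^0(X,\Omega^1_X)$.
\end{lem}
\begin{proof}
Let $\mathrm{pr}(x,y)=y$. By \eqref{eqnDsequence}, the corresponding map of sheaves is surjective with kernel $\mathcal{K}\otimes\mathrm{pr}^*\cU$. For every $y$ one has $H^0(X,\Omega_X^1(y))=H^0(X,\Omega_X^1)$ and $H^1(X,\Omega_X^1(y))=0$. Hence $\mathrm{pr}_*\mathcal{K}=H^0(X,\Omega_X^1)\otimes\cO_X$ and $R^1\mathrm{pr}_*\mathcal{K}=0$. The projection formula gives
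\[
H^q(X^2,\mathcal{K}\otimes\mathrm{pr}^*\cU)=H^0(X,\Omega_X^1)\otimes H^q(X,\cU)\,,
\]
and we conclude by Lemma \ref{lemvanishing}.
\end{proof}

\begin{lem}\label{lembasisE}
The kernels $f^w_J$ are a basis of $E$. They satisfy
\begin{equation}\label{eqnDf}
D_Lf^{Iw}_J=-\delta^I_L\,f^w_J\,,\qquad\res f^{wI}_J=\delta^I_J\,\ell^w\,.
\end{equation}
\end{lem}
\begin{proof}
Clearly $f^\varnothing_J\in E$. Assume $f^w_J\in E$, and use Lemma \ref{lemsolve} to choose $\beta\in E$ with $D_L\beta=-\delta^I_Lf^w_J$. For fixed $y$, \eqref{eqncurrents} and \eqref{eqncurrentbeta} show that $\db(\beta-f^{Iw}_J)$ is a multiple of $\delta_y$. Its integral over $X$ is zero, so it vanishes. Using the normalization in \eqref{eqncurrents}, we get
\[
\beta-f^{Iw}_J=\sum_Lc^L(y)\,\omega_L(x)\,,\qquad c^L(y)=\frac1{\pii}\int_{x\in X}\eta^L\wedge\beta\,.
\]
Next choose $\beta'\in E$ with $D_M\beta'=-\delta^L_M\beta$. Integrating \eqref{eqncurrentbeta} for $\beta'$ gives $c^L(y)=\varepsilon(\beta')$, which does not depend on $y$. Thus $f^{Iw}_J\in E$, and the first formula in \eqref{eqnDf} holds.

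Comparing \eqref{eqncurrents} with \eqref{eqncurrentbeta} gives $\varepsilon(f^{Iw}_J)=\delta_{w,\varnothing}\delta^I_J$. An element of $\bigoplus_w\C\ell^w$ is determined by its coefficient of $\ell^\varnothing$ and its images under the $D_L$. The second formula follows by induction on $|w|$.

Finally, suppose $\beta\in E$ is killed by all products of $r+1$ operators $D_L$, as is the case for large $r$. The products of $r$ operators then send $\beta$ into $H^0(X,\Omega^1_X)$. By \eqref{eqnDf}, there is a unique combination of the $f^w_J$ with $|w|=r$ whose difference from $\beta$ is killed by all products of $r$ operators. Descending induction on $r$ gives a unique expansion of $\beta$ in the $f^w_J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkernels}]
By \eqref{eqnf} and \eqref{eqnsymmetries}, one has $k^w=\frac1g\sum_Jf^{wJ}_J$. Hence $k^w\in E$ and $\res k^w=\ell^w$, which is (ii).

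The basic $\varphi^w_J$ together with the $k^w$ are obtained from the $f^w_J$ by an invertible linear substitution, so they are also a basis of $E$. The former have residue zero, while the residues of the latter are linearly independent. Statement (i) now follows from \eqref{eqnresE}.
\end{proof}

\appendix
\section{Two combinatorial lemmas}\label{secappendix}

\subsection{Proof of Lemma \ref{lemLie}}

For $e\in\cB_i$, the coefficient $c_e$ is given by
\[
c_e=\begin{cases}
B_i^{wJ}a_i^J-B_i^{wg}a_i^g&\text{if}~e=\varphi^{wJ}_J(x_i)~\text{with}~J<g\,,\\
B_i^wa_i^J&\text{if}~e=\varphi^w_J(x_i)~\text{and}~w~\text{does not end in}~J\,,\\
-B_i^wt_{ij}&\text{if}~e=\gamma^w(x_i,x_j)\,.
\end{cases}
\]
Suppose there is a nontrivial linear relation of either kind, and let $i$ be the smallest index for which $\cB_i$ occurs in it. The map $\ft_n\to\ft_i$ kills the terms belonging to larger indices. We thus get a relation involving only $\cB_i$, in the kernel $\mathfrak{k}$ of $\ft_i\to\ft_{i-1}$.

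Let $N$ be the vector space with basis the symbols $B_i^wa_i^J$ and $B_i^wt_{ij}$, $j<i$. Let $N_0\subseteq N$ be spanned by the elements
\[
\rho_w=\sum_JB_i^{wJ}a_i^J+\sum_{j<i}B_i^wt_{ij}\,.
\]
By Lazard's elimination theorem \cite{Reutenauer}, in the free Lie algebra on the $a_i^J$, $b_{iJ}$, $t_{ij}$, the ideal generated by the $a_i^J$ and $t_{ij}$ is the free Lie algebra on $N$. The ideal generated by the relation \eqref{eqnsurface} is the ideal of this subalgebra generated by $N_0$. By Theorem \ref{thmknown} (ii), $\mathfrak{k}$ therefore contains the free Lie algebra on $N/N_0$.

It suffices to check that the $c_e$, $e\in\cB_i$, are independent in $N/N_0$. They are independent in $N$. Let $\tau_w$ be the linear form on $N$ that adds up the coefficients of $B_i^{wJ}a_i^J$ over $J$. It vanishes on every $c_e$, whereas $\tau_w(\rho_{w'})=g\,\delta_{w,w'}$. Hence the span of the $c_e$ meets $N_0$ trivially. \qed

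\subsection{Proof of Lemma \ref{lemarrow}}

By \eqref{eqnf}, the part of $f^{wI}_L(x,y)$ with an arrow $x\to y$ is $\delta^I_Lk^w(x,y)$, and $f^\varnothing_L$ has no such part. We also use $\theta(Iw)=-\theta(w)I$.

In \eqref{eqnP} the relevant terms are
\[
\sum_{u=u'u''}k^{\theta(u'')}(x,y)f^{u'}_K(y,x)-\sum_{u=u'Iu''}k^{\theta(u'')}(x,y)f^{u'I}_K(y,x)\,.
\]
Everything cancels except the term $u'=\varnothing$ of the first sum. This gives \eqref{eqnarrowP}.

The same cancellation occurs in the last line of \eqref{eqnF}, where the second summand has one extra contribution from $v''=\varnothing$. This line yields
\[
-k^{uM\theta(v)}(x,y)\,\omega_K(y)-k^u(x,y)f^{vM}_K(y,x)\,.
\]
The first line yields
\[
-\delta^M_Kk^u(x,y)\big(k^v(y,z)-k^v(y,x)\big)=-k^u(x,y)\big(f^{vM}_K(y,z)-f^{vM}_K(y,x)\big)\,.
\]
In the second line only the first sum contributes, and it yields
\[
-\sum_{u=u'u'',~u''\neq\varnothing}k^{u'}(x,y)f^{(v\sh u'')M}_K(y,z)\,.
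\]
Adding the three expressions gives \eqref{eqnarrowF}. \qed

\end{document}
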